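\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title{Collapsibility of random 2-complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Costa, Farber and Kappeler that a Linial--Meshulam random 2-complex with $p\ll n^{-1}$ collapses to a graph with probability tending to one. In a complex without free edges, a longest strip of triangles turns back into itself at both ends. This produces $k$ triangles on $k$ vertices, and a single union bound excludes all such configurations. A variant works in every dimension. We also include a brief proof of the theorem of the same authors on topological embeddings.
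\end{abstract}

\section{Introduction}

A random graph on $n$ vertices with edge probability $p\ll n^{-1}$ is a forest a.a.s.\footnote{We write $p\ll q$ if $p/q\to 0$, and a.a.s.\ for ``with probability tending to one'', both as $n\to\infty$.} It can therefore be reduced to a set of points by deleting leaves. This paper concerns the corresponding fact for the random complexes introduced by Linial and Meshulam \cite{LM} and, in arbitrary dimension, by Meshulam and Wallach \cite{MW}.

A random complex $Y\in G(\Delta_n^{(d)},p)$ has the vertex set $\{1,\dots,n\}$ and contains all simplexes of dimension less than $d$ on these vertices. Its $d$-simplexes are chosen independently, each with probability $p=p(n)$. Thus any $k$ distinct $d$-simplexes are all present with probability $p^k$.

Kozlov \cite{Ko} showed that the top homology of $Y$ vanishes a.a.s.\ when $p\ll n^{-1}$. For $d=2$, collapsibility to a graph was established by Cohen, Farber and Kappeler \cite{CoFK} for $p\ll n^{-1-\epsilon}$, and by Costa, Farber and Kappeler \cite{CFK} in the whole range $p\ll n^{-1}$; see also \cite{CCFK}.

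Later, Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM} obtained a stronger result. For $p=c/n$ with $c$ below an explicit constant $\gamma_d$, the complex $Y$ a.a.s.\ either collapses to dimension $d-1$ or contains the boundary of a $(d+1)$-simplex. Their proof combines a branching process with an enumeration of minimal non-collapsible complexes, and the constant is sharp \cite{AL}. A recent argument of Kogan \cite{Kog}, designed for multiparameter models, gives another proof of collapsibility when $p=n^{-a}$ with $a>1$.

Our purpose is to give a simpler proof of Theorem 1 of \cite{CFK}, which we state with an explicit estimate:

\begin{theorem}\label{main}
If $c=np<1$, then a random 2-complex $Y\in G(\Delta_n^{(2)},p)$ collapses simplicially to a graph with probability at least
$$1-\frac{c^4(1+c)}{(1-c)^3}.$$
Hence for $p\ll n^{-1}$ the following hold a.a.s.: $Y$ collapses to a graph, $\pi_1(Y)$ is free, and $H_2(Y;G)=0$ for every abelian group $G$.
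\end{theorem}

The $d$-dimensional version was conjectured in \cite{CFK} and follows from \cite{ALLM}. In \S\ref{higher} we prove it by a small change in our argument.

For completeness we also prove the other principal result of \cite{CFK}:

\begin{theorem}\label{emb}
Fix a finite 2-complex $S$ and $\epsilon>0$. If $p\gg n^{-1/2+\epsilon}$, then a.a.s.\ some subdivision of $S$ is isomorphic to a subcomplex of $Y\in G(\Delta_n^{(2)},p)$.
\end{theorem}

Our method for Theorem \ref{main} shares its general plan with \cite{CFK}: inside any complex without free edges one finds a configuration with as many triangles as vertices, and then one takes a union bound. In \cite{CFK} this requires two stages. First, cones over two families of graphs are excluded, so that by an analysis of vertex links only pseudo-surfaces remain. Next, pseudo-surfaces are excluded by means of a third family, consisting of discs which may be immersed rather than embedded. Here one extremal choice replaces both stages, and links, Euler characteristics, pseudo-surfaces and immersions are not needed. The whole proof consists of Lemma \ref{ends} and the estimate (\ref{sum}).

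Counting paths whose two ends turn back is a familiar device. It is used for components with two cycles in sparse random graphs (compare \cite[Chapter 5]{JLR}) and in the ``bicycles'' of Chv\'atal and Reed \cite{CR} for random 2-SAT. Our contribution is to apply it to strips of triangles; we are not aware of an earlier proof of Theorem \ref{main} along these lines.

For Theorem \ref{emb} we claim no new construction. We use the discs of Babson, Hoffman and Kahle \cite{BHK}, whose idea goes back to Brown, Erd\H{o}s and S\'os \cite{BES}. We keep their interiors disjoint as do Gundert and Wagner \cite{GW}, who proved the stronger result that $p\ge C_Sn^{-1/2}$ suffices. In the range of Theorem \ref{emb}, a greedy choice can replace their use of the giant component.

\vskip 0.4cm
{\bf\noindent Basic Definitions}
\vskip 0.2cm

All complexes are finite and simplicial. A 2-simplex is called a {\it triangle}, and $uvw$ denotes the triangle with vertices $u,v,w$.

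An edge lying in precisely one triangle is {\it free}. An {\it elementary collapse} deletes a free edge together with its triangle; it preserves the homotopy type. A complex {\it collapses to a graph} if some sequence of elementary collapses removes all its triangles.

We call a 2-complex {\it closed} if it has at least one triangle and no free edge. In a closed complex, every edge of a triangle lies in a second triangle.

\section{Strips in closed complexes}

\begin{definition}
A strip in a 2-complex $S$ is a sequence of distinct vertices $v_1,\dots,v_k$, where $k\ge3$, in which every three consecutive vertices span a triangle of $S$.
\end{definition}

In hypergraph theory strips are known as tight paths.

\begin{lemma}\label{ends}
Every closed 2-complex $S$ contains triangles of the form
\begin{equation}\label{conf}
v_1v_2v_3,\quad v_2v_3v_4,\quad\dots,\quad v_{k-2}v_{k-1}v_k,\qquad v_1v_2v_i,\qquad v_jv_{k-1}v_k,
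\end{equation}
where $k\ge4$, the vertices $v_1,\dots,v_k$ are distinct, $4\le i\le k$ and $1\le j\le k-3$. Any list of this form consists of $k$ distinct triangles.
\end{lemma}

\begin{proof}
Since $S$ has a triangle, it has a strip; let $v_1,\dots,v_k$ be a longest one. The edge $v_1v_2$ lies in a second triangle $v_1v_2w$, where $w\ne v_3$. The vertex $w$ belongs to the strip, since otherwise $w,v_1,\dots,v_k$ would be a longer strip. Hence $w=v_i$ with $4\le i\le k$, and in particular $k\ge4$. The same argument at the other end gives a triangle $v_jv_{k-1}v_k$ with $1\le j\le k-3$.

In any list (\ref{conf}) the first $k-2$ triangles are distinct, and each has three consecutive indices, which is not true of the last two. The last two differ from each other because a triangle cannot contain the four distinct vertices $v_1,v_2,v_{k-1},v_k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

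\begin{proof}
Perform elementary collapses on $Y$, in any order, until no free edge is left. If the result is not a graph, it is a closed subcomplex of $Y$, and by Lemma \ref{ends} the complex $Y$ contains a list of triangles (\ref{conf}).

For given $k$ there are at most $n^k$ choices of $v_1,\dots,v_k$ and $(k-3)^2$ choices of $i,j$. For each choice, the $k$ distinct triangles (\ref{conf}) all lie in $Y$ with probability $p^k$. Therefore
\begin{equation}\label{sum}
\P(Y\mbox{ does not collapse to a graph})\le\sum_{k\ge4}(k-3)^2(np)^k=\frac{c^4(1+c)}{(1-c)^3},
\end{equation}
which tends to zero if $c=np\to0$.

If the connected complex $Y$ collapses to a graph, then it is homotopy equivalent to that graph, so $\pi_1(Y)$ is free and $H_2(Y;G)=0$ for all $G$.
\end{proof}

\begin{remark}{\rm
The last sentence in the proof of Lemma \ref{ends} explains why one stage suffices. If one takes a longest path in the link of a vertex, a single edge may close up both of its ends. The result is a circle, and the cone over a circle has one triangle too few for the union bound. This is the case that requires the second stage in \cite{CFK}. The ends of a strip with $k\ge 4$ are two disjoint edges, so no single triangle can close up both.}
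\end{remark}

\section{Remarks concerning higher dimensions}\label{higher}

In dimension $d$, a $(d-1)$-simplex is free if it lies in precisely one $d$-simplex, and an elementary collapse deletes such a pair. We now need $d$ additional simplexes instead of two. If the strip is allowed to turn in any direction, all of them can be found at one end.

\begin{theorem}
Fix $d\ge2$. If $p\ll n^{-1}$, then $Y\in G(\Delta_n^{(d)},p)$ collapses to a complex of dimension at most $d-1$, a.a.s.
\end{theorem}

\begin{proof}
If $Y$ does not collapse in this way, it has a $d$-dimensional subcomplex $S$ without free $(d-1)$-simplexes. Choose distinct vertices $v_1,\dots,v_k$ and $d$-simplexes $\sigma_{d+1},\dots,\sigma_k$ of $S$, with $k$ as large as possible, such that $\sigma_{d+1}=\{v_1,\dots,v_{d+1}\}$ and each later $\sigma_t$ arises from $\sigma_{t-1}$ by replacing one vertex with $v_t$.

For each of the $d$ vertices $u\ne v_k$ of $\sigma_k$, the face $\sigma_k\setminus\{u\}$ lies in a second $d$-simplex of $S$,
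$$\tau_u=(\sigma_k\setminus\{u\})\cup\{w_u\},\qquad w_u\notin\sigma_k.$$
By maximality, $w_u$ is one of the $m=k-d-1$ vertices of $\{v_1,\dots,v_k\}\setminus\sigma_k$. In particular $m\ge1$.

The $k-d$ simplexes $\sigma_t$ are distinct, since $v_t$ is the vertex of largest index in $\sigma_t$. The $d$ simplexes $\tau_u$ differ from $\sigma_k$ and from each other, since $\sigma_k\setminus\tau_u=\{u\}$; this observation is also used in \cite{Ko} and \cite{ALLM}. They contain $v_k$, so they also differ from every $\sigma_t$ with $t<k$. Thus we have $k$ distinct $d$-simplexes on $k$ vertices.

There are at most $n^k$ choices of the vertices, $(d+1)^m$ choices of the $\sigma_t$ and $m^d$ choices of the $w_u$. With $c=np$, the probability that $Y$ contains such a configuration is at most
$$c^{d+1}\sum_{m\ge1}m^d\big((d+1)c\big)^m,$$
and this tends to zero with $c$.
\end{proof}

\section{Topological embeddings: proof of Theorem \ref{emb}}

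\begin{proof}
Let $S$ have $v$ vertices and $f$ triangles, and identify its vertices with $1,\dots,v$. All edges of $S$ lie in $Y$, so we may assume that $f\ge1$. Put $m=\lfloor (n-v)/(2f)\rfloor$ and assign to the triangles $\sigma$ of $S$ pairwise disjoint sets $W_\sigma\subset\{v+1,\dots,n\}$ of size $2m$.

Fix a triangle $\sigma=abx_0$ of $S$. For $t=0,\dots,m-1$, let $x_{t+1}$ be the least vertex $x\in W_\sigma\setminus\{x_1,\dots,x_t\}$ for which both $ax_tx$ and $bx_tx$ lie in $Y$. Each step has at least $m$ candidates $x$. The triangles inspected at step $t$ contain $x_t$ and none of $x_0,\dots,x_{t-1}$, so no triangle is inspected twice. Hence the probability that some step fails is at most $m(1-p^2)^m$.

No inspected triangle contains both $a$ and $b$. Given that all steps succeed, the probability that none of $abx_1,\dots,abx_m$ lies in $Y$ is therefore $(1-p)^m$. If $abx_r$ lies in $Y$, where $1\le r\le m$, then so do all the triangles
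$$abx_r,\qquad ax_tx_{t+1},\quad bx_tx_{t+1}\qquad(0\le t<r).$$
They form a subdivision of $\sigma$, as one sees by placing $x_1,\dots,x_r$ in this order inside $\sigma$ on the median from $x_0$.

The boundary of $\sigma$ is not subdivided, and the new vertices lie in $W_\sigma$. So if the construction succeeds for every $\sigma$, the pieces together form a subdivision of $S$ embedded in $Y$. The probability that it fails for some $\sigma$ is at most
$$f\left[m(1-p^2)^m+(1-p)^m\right]\le f\,(m+1)\,e^{-p^2m}.$$
This tends to zero, because $m\le n$ and $p^2m\gg n^{2\epsilon}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Aronshtam and N. Linial, {\it The threshold for collapsibility in random complexes}, arXiv:1307.2684.

\bibitem{ALLM} L. Aronshtam, N. Linial, T. {\L}uczak and R. Meshulam, {\it Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. {\bf 49} (2013), 317--334.

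\bibitem{BHK} E. Babson, C. Hoffman and M. Kahle, {\it The fundamental group of random 2-complexes}, J. Amer. Math. Soc. {\bf 24} (2011), 1--28.

\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, {\it On the existence of triangulated spheres in 3-graphs, and related problems}, Period. Math. Hungar. {\bf 3} (1973), 221--228.

\bibitem{CR} V. Chv\'atal and B. Reed, {\it Mick gets some (the odds are on his side)}, Proc. 33rd IEEE Symposium on Foundations of Computer Science (1992), 620--627.

\bibitem{CCFK} D. Cohen, A. Costa, M. Farber and T. Kappeler, {\it Topology of random 2-complexes}, Discrete Comput. Geom. {\bf 47} (2012), 117--149.

\bibitem{CoFK} D. Cohen, M. Farber and T. Kappeler, {\it The homotopical dimension of random 2-complexes}, arXiv:1005.3383.

\bibitem{CFK} A. Costa, M. Farber and T. Kappeler, {\it Topology of random 2-complexes}, arXiv:1006.4229.

\bibitem{GW} A. Gundert and U. Wagner, {\it On topological minors in random simplicial complexes}, arXiv:1404.2106.

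\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\it Random Graphs}, Wiley, New York, 2000.

\bibitem{Kog} J. V. Kogan, {\it Collapsibility in multiparametric models of random simplicial complexes}, arXiv:2606.15276.

\bibitem{Ko} D. N. Kozlov, {\it The threshold function for vanishing of the top homology group of random $d$-complexes}, arXiv:0904.1652.

\bibitem{LM} N. Linial and R. Meshulam, {\it Homological connectivity of random 2-complexes}, Combinatorica {\bf 26} (2006), 475--487.

\bibitem{MW} R. Meshulam and N. Wallach, {\it Homological connectivity of random $k$-dimensional complexes}, Random Structures Algorithms {\bf 34} (2009), 408--417.

\end{thebibliography}

\end{document}
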